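\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\charp}{char}
\newcommand{\Nilp}{\mathrm{Nilp}_{\breve O_F}}
\newcommand{\NE}{\mathcal N_E}
\newcommand{\Nn}{\mathcal N_E^{\mathrm{naive}}}
\newcommand{\MDr}{\mathcal M_{Dr}}
\newcommand{\ME}{\mathcal M_E}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\MM}{\mathbb M}
\newcommand{\bV}{\mathbf V}
\newcommand{\bF}{\mathbf F}
\newcommand{\dF}{\dot{\mathbf F}}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\tz}{\widetilde z}
\newcommand{\kb}{\overline k}
\newcommand{\Pb}{\overline\Pi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
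\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Kirch's theorem]{A short proof of Kirch's theorem on the Rapoport--Zink space for ramified $2$-adic $\mathrm{GU}(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E|F$ be a ramified quadratic extension of $2$-adic fields. Kirch defined a Rapoport--Zink space $\NE$ for split $\mathrm{GU}(1,1)$ by means of a straightening condition, and proved that it is isomorphic to Drinfeld's moduli space. We give a short proof which treats all such extensions at once. The straightening condition amounts to the action of one quaternion of reduced trace $1$, Drinfeld's special condition follows from a parity count, and the polarizations come from a determinant. The proof uses no local models and no classification of hermitian lattices. Drinfeld's proposition on polarizations, an input of the original proof, is obtained as a consequence.
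\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Rapoport--Zink space parametrizes $p$-divisible groups with extra structure in a fixed isogeny class \cite{RZ}. In low rank, an exceptional isomorphism of algebraic groups may be reflected in an isomorphism of two such spaces. Kudla and Rapoport \cite{KR} found an instance of this for $\mathrm{SL}_2\simeq\mathrm{SU}(1,1)$: Drinfeld's moduli space $\MDr$ of special formal modules also classifies polarized formal modules with multiplication by a quadratic extension $E|F$. They left out the case where $p=2$ and $E|F$ is ramified. This case was settled by Kirch \cite{Ki}, who found that the obvious moduli problem is too large and that an additional \emph{straightening condition} cuts it down to $\MDr$. The later papers \cite{KRZ,RW} still exclude this case, and we know of no second proof. The purpose of this paper is to give a simpler one.

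\smallskip

We begin with the statement. Let $F|\mathbb Q_2$ be a finite extension with residue field $k$, and let $E|F$ be a ramified quadratic extension. Then $O_E=O_F[\Pi]$ with $\Pi^2-t\Pi+\pi_0=0$, where $\pi_0$ is a uniformizer of $F$ and one of the following holds.
\begin{itemize}
\item[(R-P)] $t=0$. We put $s=2$ and $\varepsilon=0$.
\item[(R-U)] $\pi_0\mid t\mid 2$. We put $s=t$ and $\varepsilon=1$.
\end{itemize}
Let $\breve F$ be the completed maximal unramified extension of $F$, with integers $\breve O_F$, residue field $\kb$ and Frobenius $\sigma$. Let $\Nilp$ be the category of $\breve O_F$-schemes $S$ on which $\pi_0$ is locally nilpotent, and put $\overline S=S\otimes_{\breve O_F}\kb$.

A \emph{hermitian triple} $(X,\iota,\lambda)$ over $S\in\Nilp$ consists of a formal $O_F$-module $X$ of dimension $2$ and height $4$, an action $\iota$ of $O_E$ satisfying the Kottwitz condition
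\begin{equation}\label{kottwitz}
\charp(\Lie X,T\mid\iota(\alpha))=(T-\alpha)(T-\overline\alpha),\qquad\alpha\in O_E,
\end{equation}
and a polarization $\lambda$ with kernel $X[\Pi^\varepsilon]$ whose Rosati involution is the conjugation on $O_E$. A hermitian triple over $\kb$ determines a hermitian plane $(C,h)$ over $E$, whose unitary group is the group of self-quasi-isogenies of the triple (section \ref{ss:framing}). We call a quasi-polarization \emph{balanced} if its Rosati involution is the identity on $O_E$.

\begin{defn}[Kirch]
A \emph{framing datum} is a hermitian triple $(\XX,\iota_\XX,\lambda_\XX)$ over $\kb$ with $(C,h)$ split, together with a balanced polarization $\tl_\XX$ with kernel $\XX[\Pi^\varepsilon]$ such that $\frac1s(\lambda_\XX+\tl_\XX)$ is a homomorphism.

Given a framing datum, $\Nn(S)$ is the set of isomorphism classes of hermitian triples $(X,\iota,\lambda)$ over $S$ equipped with an $O_E$-linear quasi-isogeny $\varrho\colon X_{\overline S}\to\XX_{\overline S}$ of height $0$ such that $\lambda=\varrho^*\lambda_\XX$. The subfunctor $\NE\subseteq\Nn$ is defined by the \emph{straightening condition}, which asks that
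\[
\lambda_1=\tfrac1s\bigl(\lambda+\varrho^*\tl_\XX\bigr)
\]
be a homomorphism $X\to X^\vee$.
\end{defn}

Let $B$ be the quaternion division algebra over $F$, with maximal order $O_B$ and standard involution $b\mapsto b'$. Fix an embedding $E\subseteq B$. If $\XX$ carries a special $O_B$-action (section \ref{ss:modules}), then $\MDr(S)$ is the set of isomorphism classes of special formal $O_B$-modules $(X,\iota_B)$ over $S$ with an $O_B$-linear quasi-isogeny $\varrho\colon X_{\overline S}\to\XX_{\overline S}$ of height $0$. The following is the main result of \cite{Ki} (Theorems 1.3 and 1.5 there).

\begin{thm}\label{main}
Framing data exist. For every framing datum, $\iota_\XX$ extends to a special $O_B$-action for which the Rosati involution of $\lambda_\XX$ is $b\mapsto(\Pi-\Pb)\,b'\,(\Pi-\Pb)^{-1}$ and for which
\[
\eta\colon\MDr\longrightarrow\NE,\qquad
(X,\iota_B,\varrho)\longmapsto(X,\iota_B|_{O_E},\varrho^*\lambda_\XX,\varrho)
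\]
is well defined and an isomorphism of formal schemes. The subfunctor $\NE\subseteq\Nn$ does not depend on $\tl_\XX$.
\end{thm}

One inclusion is elementary. The straightening condition says that a certain $\gamma\in O_B$ acts on $X$. This element has reduced trace $1$, so in residue characteristic $2$ it generates $O_B$ over $O_E$. The resulting action is special simply because the height of $\varrho$ is even (Lemma \ref{parity}).

For the other inclusion it is enough to find one principal polarization on $X$, since the others arise from it by composing with elements of $O_B$. It is supplied by the next theorem, which is \cite[Thm.~1.6]{Ki} and which we also prove anew. Here $F|\mathbb Q_p$ is finite for any prime $p$, and $E|F$ is any quadratic field extension. Let $\XX$ be an isoclinic formal $O_F$-module over $\kb$ of dimension $2$ and height $4$, with an $O_E$-action satisfying \eqref{kottwitz}. Define $\ME$ in the same way as $\Nn$, but without polarizations.

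\begin{thm}\label{pol}
\textup{(1)} There is a balanced principal polarization $\theta$ on $\XX$. Every balanced quasi-polarization of $\XX$ is of the form $\theta\circ\iota_\XX(\alpha)$ with $\alpha\in E^\times$.

\textup{(2)} For any such $\theta$ and any $(X,\iota,\varrho)\in\ME(S)$, the pullback $\varrho^*\theta$ is a principal polarization of $X$.
\end{thm}

Let us compare with earlier work. Kirch treats (R-P) and (R-U) separately. He needs two existence results for polarizations. The first is Drinfeld's proposition \cite[p.~138]{BC}, whose proof there rests on the identification of $\MDr$ with the formal $p$-adic halfplane. The second is Theorem \ref{pol}, which he deduces from two local model diagrams and a theorem of Deligne and Pappas \cite{DP}. We replace both by one computation with a $2\times2$ determinant. Lemma \ref{quat} replaces his auxiliary quadratic extensions and norm computations in $B$, and Lemma \ref{parity} replaces his two computations with polarization forms on geometric points.

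Several ideas are borrowed. Recovering the $O_B$-action as a quotient of two polarizations is the strategy of \cite{KR} and \cite{Ki}, and the description of $\theta$ over $\kb$ as an alternating $O_E$-bilinear form is in \cite{Ki}. Displays were applied to these questions by Kudla, Rapoport and Zink \cite[\S5]{KRZ}, who use them to reprove the theorem of \cite{KR}; for exterior powers of displays see also \cite{He}. Theorem \ref{pol} is a local analogue of Vollaard's theorem \cite{Vo} that the Kottwitz condition implies the Deligne--Pappas condition, and Lemma \ref{fitting} is a case of her comparison of local models. The results quoted without proof are general facts on quaternion algebras and formal modules; they are stated in sections \ref{s:prelim} and \ref{ss:lift}.

Section \ref{s:prelim} contains preliminaries. In section \ref{s:moduli} we deduce Theorem \ref{main} from Theorem \ref{pol}. Section \ref{s:pol}, which does not depend on section \ref{s:moduli}, proves Theorem \ref{pol}.

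\section{Preliminaries on quaternions and formal modules}\label{s:prelim}

\subsection{The maximal order}

We use the standard description of $O_B$, see \cite[Ch.~II, \S1]{Vi}. Let $O_F^{(2)}$ be the unramified quadratic extension of $O_F$. Then
\[
O_B=O_F^{(2)}\oplus O_F^{(2)}\varpi,\qquad\varpi^2=-\pi_0,\qquad\varpi a=a'\varpi\quad(a\in O_F^{(2)}).
\]
Let $v$ be the valuation of $B$ with $v(\varpi)=v(\Pi)=1$. The residue field $k_2=O_B/\Pi O_B$ is quadratic over $k$, and the reduced trace $\Trd$ induces the trace of $k_2|k$. The dual of $O_B$ for the pairing $\Trd(xy)$ is $\Pi^{-1}O_B$.

Write $B=E\oplus E^\perp$ with respect to this pairing. Elements $y\in E^\perp$ satisfy $y'=-y$ and $y\alpha=\overline\alpha y$ for $\alpha\in E$. Put
\[
z=\frac{s}{\Pi-\Pb}\in E.
\]
Thus $z=\Pi^{-1}$ in the case (R-P), and $z=(2\Pi/t-1)^{-1}$ in the case (R-U). In both cases
\[
z'=-z,\qquad v(z)=\varepsilon-1,\qquad v(s)\ge2,
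\]
and we will not need to distinguish them again. Call $\tz\in E^\perp$ \emph{admissible} if
\begin{equation}\label{gamma}
\gamma=\Pi\cdot\frac{z+\tz}{s}
\end{equation}
lies in $O_B$.

\begin{lem}\label{quat}
Admissible elements exist. If $\tz$ is admissible, then $v(\tz)=v(z)$ and $O_B=O_E+O_E\gamma$.
\end{lem}

\begin{proof}
We have $\Trd(z/s)=0$ and $\Trd(\Pi z/s)=1$. Therefore
\[
z/s+E^\perp=\{w\in B\mid\Trd(w)=0,\ \Trd(\Pi w)=1\}.
\]
Since $O_E=E\cap O_B$, the pair $(1,\Pi)$ extends to an $O_F$-basis of $O_B$. The second vector of the dual basis lies both in this set and in $\Pi^{-1}O_B$. This proves existence.

Let $\tz$ be admissible. Then $v(z+\tz)\ge v(s)-1>v(z)$, so $v(\tz)=v(z)$. Moreover $\Trd(\gamma)=1$, whereas the trace of $k_2|k$ vanishes on $k$, which has characteristic $2$. Hence $1$ and $\gamma$ span $O_B/\Pi O_B$ over $O_E/\Pi O_E=k$, and Nakayama's lemma applies.
\end{proof}

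\subsection{Formal modules}\label{ss:modules}

Formal $O_F$-modules are strict and $p$-divisible. Heights, duals and Dieudonn\'e modules are taken relative to $O_F$. A (quasi-)polarization is an antisymmetric (quasi-)isogeny $X\to X^\vee$. The following three facts hold for every $p$.

\smallskip
\emph{Dieudonn\'e theory} (\cite[Ch.~II, \S1]{BC}, \cite[\S3]{KRZ}). Formal $O_F$-modules $X$ over $\kb$ correspond to finite free $\breve O_F$-modules $M$ with a topologically nilpotent $\sigma^{-1}$-linear operator $\bV$ such that $\pi_0M\subseteq\bV M$. One has $\Lie X=M/\bV M$. The same holds over any algebraically closed field $\kappa\supseteq\kb$, with $W_{O_F}(\kappa)$ in place of $\breve O_F$. Quasi-isogenies $X\to X^\vee$ correspond, via $y\mapsto\beta(\cdot,y)$, to the nondegenerate bilinear forms $\beta$ on $N=M[1/\pi_0]$ with
\begin{equation}\label{form}
\sigma\bigl(\beta(\bV x,\bV y)\bigr)=\pi_0\,\beta(x,y).
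\end{equation}
Isomorphisms correspond to forms that are perfect on $M$, and quasi-polarizations to alternating forms.

\smallskip
\emph{Rigidity} (\cite[Ch.~2]{RZ}). Homomorphisms embed into quasi-homomorphisms, and the latter lift uniquely along nilpotent thickenings in $\Nilp$. In particular we regard $\varrho^*\lambda_\XX$ and similar pullbacks as defined over $S$.

\smallskip
\emph{Representability} (\cite[Thm.~2.16, Prop.~2.9]{RZ}). Fix $\XX$ over $\kb$. The functor $\mathcal M$ of formal $O_F$-modules $X$ with a quasi-isogeny $\varrho\colon X_{\overline S}\to\XX_{\overline S}$ of height $0$ is a formal scheme, locally formally of finite type over $\Spf\breve O_F$. The locus where a quasi-isogeny is an isogeny is a closed subscheme of the base. By rigidity, actions and polarizations compatible with $\varrho$ are determined by $\varrho$. Hence $\ME$, $\Nn$, $\NE$ and $\MDr$ are closed formal subschemes of $\mathcal M$.

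\smallskip

Now let $O_B$ act on a formal $O_F$-module $X$ of dimension $2$ over $S$. The two idempotents of $O_F^{(2)}\otimes_{O_F}\breve O_F\simeq\breve O_F\times\breve O_F$ give a decomposition $\Lie X=\Lie_0X\oplus\Lie_1X$ into locally free modules. The action is \emph{special} if both have rank $1$. This can be checked at geometric points.

\begin{lem}\label{special}
A special $O_B$-action satisfies \eqref{kottwitz} on $O_E$.
\end{lem}

\begin{proof}
Locally, choose generators of $\Lie_0X$ and $\Lie_1X$. Write $\alpha=a+c\varpi$ with $a,c\in O_F^{(2)}$. Then $a$ acts by a diagonal matrix with trace $a+a'$ and determinant $aa'$, and $c\varpi$ acts by an antidiagonal matrix with square $-\pi_0cc'$. So $\alpha$ acts with trace $a+a'=\Trd(\alpha)$ and determinant $aa'+\pi_0cc'=\Nrd(\alpha)$.
\end{proof}

\section{The moduli problem in the cases (R-P) and (R-U)}\label{s:moduli}

\subsection{The framing object}\label{ss:framing}

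Let $\MM=O_B\otimes_{O_F}\breve O_F$, with $\sigma$ acting on the second factor, and define
\[
\bV x=\sigma^{-1}(x)\,\varpi,\qquad\iota(b)x=bx\quad(b\in O_B).
\]
In this section, $\XX$ denotes the formal module with Dieudonn\'e module $\MM$. It has height $4$, and it is special because $\MM/\bV\MM=k_2\otimes_k\kb$. The quasi-isogeny $\iota(b)$ has height $2v(b)$.

For $w\in B^\times$, the form $(x,y)\mapsto\Trd(x'wy)$ satisfies \eqref{form}, since $\varpi\varpi'=\pi_0$. Let $\mu_w\colon\XX\to\XX^\vee$ be the corresponding quasi-isogeny. Directly from the definition:
\begin{itemize}
\item $\mu_w\circ\iota(b)=\mu_{wb}$ and $\iota(b)^\vee\circ\mu_w=\mu_{b'w}$;
\item $\mu_w$ is an isomorphism if and only if $v(w)=-1$;
\item if $w'=-w$, then $\mu_w$ is a quasi-polarization with Rosati involution $b\mapsto w^{-1}b'w$.
\end{itemize}
In particular, the $\mu_y$ with $0\ne y\in E^\perp$ are balanced. By Theorem \ref{pol}\,(1), there are no other balanced quasi-polarizations. In terms of the isomorphism $\nu=\mu_{\Pi^{-1}}$, and with $\gamma$ as in \eqref{gamma}, we have
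\begin{equation}\label{dictionary}
\mu_w=\nu\circ\iota(\Pi w),\qquad\tfrac1s(\mu_z+\mu_{\tz})=\nu\circ\iota(\gamma).
\end{equation}

We recall the hermitian plane of a hermitian triple over $\kb$, as in \cite{KR,Ki}. The slopes of its rational Dieudonn\'e module $N$ are nonzero and symmetric about $\frac12$. As $\dim N=4$, they all equal $\frac12$. Hence $\tau=\Pi\bV^{-1}$ has slope $0$, and $N=C\otimes_F\breve F$ for the $2$-dimensional $E$-vector space $C=N^\tau$. By \eqref{form}, the polarization form $\langle\,,\rangle$ is $F$-valued on $C$, and
\[
h(x,y)=\langle\Pi x,y\rangle-\Pb\,\langle x,y\rangle
\]
is a nondegenerate hermitian form on $C$. One recovers $N$, $\bV$ and $\langle\,,\rangle$ from $(C,h)$. So isometries of hermitian planes correspond to $E$-linear quasi-isogenies that respect the polarizations. These have height $0$, because the polarizations of all hermitian triples have the same height.

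\begin{prop}\label{framing}
\textup{(1)} If $\tz$ is admissible, then $(\XX,\iota|_{O_E},\mu_z,\mu_{\tz})$ is a framing datum.

\textup{(2)} Let $(\YY,\iota_\YY,\lambda_\YY,\tl_\YY)$ be any framing datum. There is an $E$-linear quasi-isogeny $\varphi\colon\YY\to\XX$ of height $0$ with $\lambda_\YY=\varphi^*\mu_z$. For any such $\varphi$, one has $\tl_\YY=\varphi^*\mu_{\tz}$ with $\tz$ admissible.
\end{prop}

\begin{proof}
(1) By Lemma \ref{quat}, $v(\Pi z)=v(\Pi\tz)=\varepsilon$. In view of \eqref{dictionary} and Lemma \ref{special}, it only remains to show that $(C,h)$ is split. Let $e\in O_F^{(2)}\otimes\breve O_F$ be a nontrivial idempotent. Both $\sigma$ and conjugation by $\varpi$ send $e$ to $e'=1-e$. Hence right multiplication by $e$ commutes with $\bV$, so $0\ne Ce\subseteq C$. The vectors of $Ce$ are isotropic, because $h(x,x)=\Nrd(x)\Trd(\Pb z)$ and $\Nrd(e)=0$.

(2) Any two split hermitian planes are isometric, which gives $\varphi$. As $\tl_\YY$ is balanced, it equals $\varphi^*\mu_{\tz}$ for some $\tz\in E^\perp$. The condition on $\ker\lambda_\YY$ says that $\varphi^*\nu=\lambda_\YY\circ\iota_\YY(\Pi z)^{-1}$ is an isomorphism. By \eqref{dictionary},
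\[
\varphi^{-1}\iota(\gamma)\varphi=(\varphi^*\nu)^{-1}\circ\tfrac1s(\lambda_\YY+\tl_\YY)
\]
is then an endomorphism of $\YY$. Its height $2v(\gamma)$ is therefore nonnegative, and $\gamma\in O_B$.
\end{proof}

\subsection{The special condition}

\begin{lem}\label{parity}
Let $X$ be a formal $O_F$-module with $O_B$-action over $S\in\Nilp$, and let $\varrho\colon X_{\overline S}\to\XX_{\overline S}$ be an $O_B$-linear quasi-isogeny. Then $X$ is special if and only if the height of $\varrho$ is even.
\end{lem}

\begin{proof}
We may assume that $S$ is the spectrum of an algebraically closed field, and we extend scalars in $\MM$ accordingly. Via $\varrho$, the Dieudonn\'e module $M$ of $X$ is a lattice in $\MM[1/\pi_0]$. The action of $O_F^{(2)}$ gives gradings $M=M_0\oplus M_1$ and $\MM=\MM_0\oplus\MM_1$ for which $\bV$ has degree $1$. Let $a_i=[\MM_i:M_i]\in\mathbb Z$ be the relative length of these lattices, so that $\varrho$ has height $a_0+a_1$. Then
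\[
\dim\Lie_0X=[M_0:\MM_0]+[\MM_0:\bV\MM_1]+[\bV\MM_1:\bV M_1]=-a_0+1+a_1.
\]
This dimension is $0$, $1$ or $2$. So it equals $1$ exactly when $a_0+a_1$ is even.
\end{proof}

\subsection{The comparison with Drinfeld's moduli problem}

\begin{prop}\label{equal}
For each framing datum in Proposition \textup{\ref{framing}\,(1)}, the subfunctors $\NE$ and $\MDr$ of $\mathcal M$ are equal.
\end{prop}

\begin{proof}
Let $(X,\varrho)\in\mathcal M(S)$. Put $\nu_X=\varrho^*\nu$, and $b_X=\varrho^{-1}\iota(b)\varrho$ for $b\in B$. By rigidity these are quasi-homomorphisms over $S$, and they satisfy all identities that hold on $\XX$. In particular,
\[
\lambda=\varrho^*\mu_z=\nu_X\circ(\Pi z)_X,\qquad\lambda_1=\nu_X\circ\gamma_X.
\]
Since $\Pi z\in\Pi^\varepsilon O_E^\times$, the point $(X,\varrho)$ lies in $\NE(S)$ if and only if
\begin{itemize}
\item[(a)] $O_E$ acts on $X$ by endomorphisms and \eqref{kottwitz} holds,
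\item[(b)] $\nu_X$ is an isomorphism, and
\item[(c)] $\nu_X\circ\gamma_X$ is a homomorphism.
\end{itemize}

Suppose that these conditions hold. By (b) and (c), $\gamma_X$ is an endomorphism. By (a) and Lemma \ref{quat}, all of $O_B$ acts on $X$. The action is special by Lemma \ref{parity}. Thus $(X,\varrho)\in\MDr(S)$.

Conversely, let $(X,\varrho)\in\MDr(S)$. Lemma \ref{special} gives (a). Choose $y\in E^\perp$ with $v(y)=-1$; this is possible since $E^\perp$ is stable under multiplication by $\Pi^{\pm1}$. Then $\mu_y$ is a balanced principal polarization, so $\varrho^*\mu_y=\nu_X\circ(\Pi y)_X$ is an isomorphism by Theorem \ref{pol}\,(2). As $\Pi y\in O_B^\times$, this gives (b). Finally (c) holds because $\gamma\in O_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Framing data exist by Lemma \ref{quat} and Proposition \ref{framing}\,(1). For these data, the Rosati involution of $\mu_z$ is the stated one, and $\eta$ is the identity on the underlying pairs $(X,\varrho)$. So $\eta$ is an isomorphism by Proposition \ref{equal}.

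For an arbitrary framing datum on $\YY$, choose $\varphi$ as in Proposition \ref{framing}\,(2). Then $(\YY,\varphi)$ is a point of $\NE(\kb)=\MDr(\kb)$, so $\YY$ inherits a special $O_B$-action. Composition with $\varphi$ identifies the functors framed by $\YY$ with those framed by $\XX$, compatibly with $\eta$. Since $\varphi$ can be chosen without reference to $\tl_\YY$, the image $\NE$ of $\eta$ does not depend on $\tl_\YY$.
\end{proof}

\begin{rmk}
(1) We have shown that $\varrho^*\mu_w$ is a principal polarization on all of $\MDr$ whenever $w'=-w$ and $v(w)=-1$. This is the existence statement of Drinfeld's proposition. It applies in particular to $\lambda_1$. Conversely, if one quotes Drinfeld's proposition, as \cite{Ki} does, then (b) is immediate on $\MDr$, and section \ref{ss:lift} is not needed for Theorem \ref{main}.

(2) In \cite{Ki}, the map $\eta$ is built from any special formal $O_B$-module of height $4$ over $\kb$ and any polarization $\lambda'$ on it with the prescribed kernel and Rosati involution. This gives the same map. Indeed, such a module has an $O_B$-linear quasi-isogeny to $\XX$ by \cite[II, Prop.~5.2]{BC}. Its height is even by Lemma \ref{parity}, and we can make it $0$ by scaling the summand $\MM e$ by a power of $\pi_0$. Transport $\lambda'$ to $\XX$. For $0\ne y\in E^\perp$, the composite $\lambda'\circ\iota(z^{-1}y)$ is a balanced quasi-polarization, so $\lambda'=\mu_w$ for some $w$. Comparing involutions and heights gives $w\in O_F^\times z$. Scaling both polarizations of a framing datum by the same element of $O_F^\times$ does not change $\NE\subseteq\mathcal M$.
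\end{rmk}

\section{The existence of polarizations}\label{s:pol}

We now prove Theorem \ref{pol}. Thus $p$ and $E|F$ are arbitrary, and $\pi_0$ is a uniformizer of $F$. Unmarked tensor products are over $O_F$, and $\breve O_E=O_E\otimes\breve O_F$. Write $O_E=O_F[\zeta]$ and define $\ell\colon O_E\to O_F$ by $\ell(a+c\zeta)=c$. The pairing $\ell(\alpha\beta)$ on $O_E$ is perfect. The polarization will be the composite of $\ell$ with a suitably scaled determinant. The Kottwitz condition enters only through the next lemma.

\begin{lem}\label{fitting}
Let $R$ be an $O_F$-algebra and $\mathcal F\subseteq(O_E\otimes R)^2$ an $O_E\otimes R$-submodule. Assume that the quotient $\mathcal L$ is free of rank $2$ over $R$ and satisfies the Kottwitz condition. Then $\det(x,y)=0$ for all $x,y\in\mathcal F$.
\end{lem}

\begin{proof}
These determinants generate the zeroth Fitting ideal of $\mathcal L$ over $O_E\otimes R=R[T]/(f)$, where $f=(T-\zeta)(T-\overline\zeta)$. Over $R[T]$, the module $\mathcal L$ is the cokernel of $T-\zeta$ on $\mathcal L[T]$, so its Fitting ideal is generated by the characteristic polynomial of $\zeta$, which is $f$. Fitting ideals commute with base change, and $f$ maps to $0$ in $R[T]/(f)$.
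\end{proof}

\subsection{Geometric points}

\begin{proof}[Proof of Theorem \textup{\ref{pol}\,(1)}]
Let $M$ be the Dieudonn\'e module of $\XX$. The ring $\breve O_E$ is a discrete valuation ring, or a product of two such rings which are exchanged by $\sigma$. In the second case $\bV$ exchanges the two factors of $M[1/\pi_0]$. So in both cases $M$ is free of rank $2$ over $\breve O_E$. The alternating $\breve O_E$-bilinear forms $M\times M\to\breve O_E$ therefore form a free module $D$ of rank $1$, generated by the determinant in any basis. On $D[1/\pi_0]$ consider the $\sigma$-linear operator
\[
(\Phi\psi)(x,y)=\pi_0^{-1}\sigma\bigl(\psi(\bV x,\bV y)\bigr).
\]
The map $\psi\mapsto\ell\circ\psi$ identifies $D[1/\pi_0]$ with the space of alternating $\breve F$-bilinear forms for which $E$ is self-adjoint. By \eqref{form}, the balanced quasi-polarizations correspond to the nondegenerate $\psi$ with $\Phi\psi=\psi$. Such a $\psi$ gives a principal polarization exactly when it generates $D$.

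By Lemma \ref{fitting} for $R=\kb$, the ideal $\det(\bV M,\bV M)$ is contained in $\pi_0\breve O_E$. Its colength is $\dim M/\bV M=2$, so it equals $\pi_0\breve O_E$. Thus $\Phi(D)=D$. Since $\kb$ is algebraically closed, it follows that $D=D^\Phi\otimes\breve O_F$. Hence $D^\Phi$ is free of rank $1$ over $O_E$, and a generator of $D^\Phi$ generates $D$. Both assertions follow.
\end{proof}

\subsection{Lifting the polarization}\label{ss:lift}

Let $R$ be an artinian local $\breve O_F$-algebra with maximal ideal $\mathfrak m$ and residue field $\kb$. Let $W=W_{O_F}(R)$ be the local ring of relative Witt vectors, with Frobenius $\sigma$. Put
\[
I=\ker(W\to R),\qquad J=\ker(W\to\breve O_F)=W_{O_F}(\mathfrak m).
\]
The inverse $\dot\sigma\colon I\to W$ of the Verschiebung is $\sigma$-linear and lifts $\pi_0^{-1}\sigma$. The $n$-th Witt component of $\sigma(x)$ is $x_n^{|k|}$ plus $\pi_0$ times a polynomial without constant term in the components of $x$. So $\sigma$ maps $W_{O_F}(\mathfrak m^r)$ into $W_{O_F}(\mathfrak m^{r+1})$ for $r\ge1$, and \emph{$\sigma$ is nilpotent on $J$}.

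By \cite[Thm.~1.1]{ACZ}, which extends \cite{Zi}, formal $O_F$-modules over $R$ are equivalent to nilpotent $O_F$-displays, compatibly with base change. The dual $X^\vee$ is the formal module of the dual display; see \cite[\S3]{KRZ} or \cite[\S11]{Mi}. We use this in the following form. The display of $X$ consists of a finite free $W$-module $P$, a submodule $Q\supseteq IP$ with $P/Q=\Lie X$, and $\sigma$-linear maps $\bF\colon P\to P$ and $\dF\colon Q\to P$ with
\begin{equation}\label{display}
\dF(\xi x)=\dot\sigma(\xi)\,\bF x\qquad(\xi\in I,\ x\in P).
\end{equation}
The Dieudonn\'e module of $X_{\kb}$ is $M=P/JP$. The image of $Q$ in $M$ is $\bV M$, and $\dF$ lifts $\bV^{-1}$. Homomorphisms $X\to X^\vee$ correspond to $W$-bilinear forms $\beta\colon P\times P\to W$ with
\begin{equation}\label{bilinear}
\beta(x,y)\in I\quad\text{and}\quad\beta(\dF x,\dF y)=\dot\sigma\beta(x,y)\qquad(x,y\in Q).
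\end{equation}

\begin{lem}\label{lift}
Let $(X,\iota,\varrho)\in\ME(R)$. Every balanced principal polarization of $X_{\kb}$ lifts to a homomorphism $X\to X^\vee$.
\end{lem}

\begin{proof}
Put $A=O_E\otimes W$, and extend $\sigma$ and $\dot\sigma$ to $O_E$-linear maps on $A$ and $IA$. Then \eqref{display} holds for all $\xi\in IA$. Write the given polarization as $\ell\circ\psi$ with $\Phi\psi=\psi$, and choose an $\breve O_E$-basis $m_1,m_2$ of $M$ with $\psi(m_1,m_2)=1$. Lifts of $m_1,m_2$ generate $P$ over $A$ by Nakayama's lemma. They form a basis, since $A^2$ and $P$ are both free of rank $4$ over $W$. The determinant in this basis, $\det\colon P\times P\to A$, lifts $\psi$. Lemma \ref{fitting}, applied to $Q/IP$, gives
\[
\det(Q,Q)\subseteq IA.
\]

Choose lifts $l_1,l_2\in Q$ of $\bV m_1,\bV m_2$, and put $L=Al_1+Al_2$ and $\chi=\det(l_1,l_2)\in IA$. The $R$-module $Q/IP$ is a direct summand of $P/IP$ with reduction $\bV M/\pi_0M$. Nakayama's lemma and Cramer's rule give, respectively,
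\begin{equation}\label{L}
Q=L+IP,\qquad\chi P\subseteq L.
\end{equation}

We first rescale the determinant. Both $\dot\sigma(\chi)$ and $\det(\dF l_1,\dF l_2)$ reduce to $\psi(m_1,m_2)=1$ modulo $J$. So they are units, and $d=\dot\sigma(\chi)/\det(\dF l_1,\dF l_2)$ lies in $1+JA$. As $\sigma$ is nilpotent on $J$, the product
\[
c=d\cdot\sigma(d)\cdot\sigma^2(d)\cdots\in1+JA
\]
is finite, and $c=d\,\sigma(c)$. The form $\Psi=c\cdot\det$ still lifts $\psi$. Consider
\[
\Delta(x,y)=\Psi(\dF x,\dF y)-\dot\sigma\Psi(x,y),\qquad x,y\in Q.
\]
This is alternating, and $\sigma$-linear over $A$ in each variable. We have $\Delta(l_1,l_2)=(c/d-\sigma(c))\,\dot\sigma(\chi)=0$, so $\Delta(L,L)=0$.

We claim that $\Delta(L,y)=0$ implies $\Delta(Q,y)=0$, for any $y\in Q$. By \eqref{display},
\[
\Delta(\xi x,y)=\dot\sigma(\xi)\,\bigl[\Psi(\bF x,\dF y)-\sigma\Psi(x,y)\bigr]\qquad(\xi\in IA,\ x\in P).
\]
For $\xi=\chi$ the left side vanishes by \eqref{L}, and $\dot\sigma(\chi)$ is a unit. So the bracket vanishes for all $x\in P$. Hence $\Delta(IP,y)=0$, and the claim follows from $Q=L+IP$.

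Applying the claim to $y\in L$ gives $\Delta(Q,L)=0$, that is, $\Delta(L,Q)=0$. Applying it again gives $\Delta=0$. Therefore $\ell\circ\Psi$ satisfies \eqref{bilinear}, and it defines the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{pol}\,(2)}]
The quasi-polarization $\varrho^*\theta$ has height $0$, so it is principal as soon as it is a homomorphism. This condition defines a closed formal subscheme of $\ME$. Since $\ME$ is locally formally of finite type over $\Spf\breve O_F$, Krull's intersection theorem reduces us to points $(X,\iota,\varrho)\in\ME(R)$ with $R$ artinian as above.

On $X_{\kb}$, the quasi-polarization $\varrho^*\theta$ is balanced and of height $0$. Part (1), applied to $X_{\kb}$, shows that it is a principal polarization. By Lemma \ref{lift} it lifts to a homomorphism $X\to X^\vee$, and by rigidity this lift is $\varrho^*\theta$.
\end{proof}

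\end{document}
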